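# Measurement-induced dynamical scaling with the largest possible exponent in local spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous monitoring can drive a many-body system to an exceptional point, where observables follow power laws with integer exponents. The families reported for monitored chains of $L$ spins have exponents at most $2L$, although the Hilbert space leaves room for $2(2^L-1)$. We prove that finite-range interactions attain this value exactly. At the critical measurement strength all $2^L$ eigenstates merge into one, and nearby the characteristic time diverges with exponent $1/2^L$ instead of $1/2$. We give an explicit chain with eight-spin terms. We then show that the same scaling occurs when only single spins are monitored, with a longer but still finite interaction range.

*Introduction.*—A monitored quantum system, conditioned on the absence of detector clicks, evolves under a non-Hermitian Hamiltonian, and can undergo sharp transitions as the measurement strength varies [1]. Wang, Zhu, Lang and He [2] found integer families of dynamical scaling (IFDS) at such transitions. Observables grow as $t^\alpha$, with $\alpha=2|\mathcal M|$ for an Ising chain monitored on a region $\mathcal M$, and $\alpha=2L$ for Heisenberg and Hubbard chains of length $L$. The characteristic time diverges with exponent $1/2$. They traced these laws to exceptional points (EPs) built on symmetry multiplets: an EP of order $N$ gives $\alpha=2(N-1)$.

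The order $L+1$ had appeared earlier in ferromagnets with a local complex field [3]. Quadratic fermion models reach $\lfloor L^2/4\rfloor+1$ [4–6], the highest order we know of in the literature on such chains. Exponentially long monotone paths under local rules are known in the theory of local search [7]. Used as one-way hopping, they would give large Jordan blocks, but on a vanishing fraction of the Hilbert space. This leaves open whether locality permits the absolute maximum $N=2^L$.

In this work we show that it does. The main ingredient is an ordering of all spin configurations that is generated by local moves, none of which ever goes backward. Related orderings are the Klee–Minty path [8], whose rules are nonlocal, and Gray codes whose successive changes occur at nearby positions [9,10]. From the latter we take the idea of a head that walks along the word. A Hamiltonian has no separate head, however. Each local term acts wherever its pattern occurs, and all these extra actions must respect the order too.

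*Measurement protocol and maximal scaling in an explicit chain.*—We use the protocol of Refs. [1,2],
$$|\psi(t+dt)\rangle=\hat M e^{-i\hat Hdt}|\psi(t)\rangle,\qquad \hat M=1-\gamma\,dt\sum_{\mu=1}^K(1-\hat\tau^y_\mu),\tag{1}$$
with $dt\to0$ and local Hermitian operators $\hat\tau_\mu^y$ of norm one. As in Ref. [2], expectation values are taken in $|\Psi(t)\rangle=e^{K\gamma t}|\psi(t)\rangle$. This state evolves under
$$\hat H^{\rm eff}=\hat H+i\gamma\hat\Gamma,\qquad\hat\Gamma=\sum_\mu\hat\tau_\mu^y .$$
We write $D=2^L$ and $\hat S_z=\frac12\sum_j\hat\sigma^z_j$. The characteristic time is defined by $1/\tau=\max{\rm Im}\,E$ over the eigenvalues of $\hat H^{\rm eff}$.

Group the first $2\ell$ spins into $\ell=\lfloor(L-1)/2\rfloor$ *letters*
$$0={\downarrow\downarrow},\quad a={\downarrow\uparrow},\quad b={\uparrow\downarrow},\quad c={\uparrow\uparrow}.$$
The remaining one or two spins form a register $r\in\{1,\dots,m\}$, with $m=2$ or $4$. A configuration is written $x|r$, where $x$ is a word of $\ell$ letters.

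Starting from $P_1=(a)$, $Q_1=(c)$, $R_1=(b)$, define ordered lists $W_j=(P_j,Q_j,R_j)$ by
$$\begin{aligned}P_{j+1}&=(0^ja,\ P_ja,\ P_jb,\ Q_jb),\\ Q_{j+1}&=(W_jc,\ 0^jc,\ W_j0),\\ R_{j+1}&=(Q_ja,\ R_ja,\ R_jb,\ 0^jb).\end{aligned}\tag{2}$$
Here $P_ja$ is the list $P_j$ with $a$ appended to each entry. By induction, $W_j$ contains every nonzero word of length $j$ exactly once. We number the configurations $|1\rangle,\dots,|D\rangle$ in the order
$$(0^\ell|1,\ W_\ell|1,\ 0^\ell|2,\ W_\ell|2,\ \dots,\ 0^\ell|m,\ W_\ell|m).\tag{3}$$

The model has three kinds of *moves*. The bulk moves act on any window of four adjacent letters:
$$\begin{array}{ll}\text{(B1)}\ 000a\to00aa, & \text{(B5)}\ 0b0s\to acas\quad(s\ne b),\\ \text{(B2)}\ 000c\to00a0, & \text{(B6)}\ b0bs\to0acs\quad(s\ne a),\\ \text{(B3)}\ 00bs\to000s\quad(s=b,c),\quad & \text{(B7)}\ b0ba\to00ab.\\ \text{(B4)}\ 00ba\to acab,&\end{array}\tag{4}$$
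The left-end moves act on the first three letters. They send an entry of $P_3$, $Q_3$ or $R_3$ to the next entry of the same list. The right-end moves act on the last three letters and the register:
$$\begin{array}{ll}\text{(E1)}\ 000|r\to00a|r, & \text{(E4)}\ 00b|r\to000|r{+}1\quad(r<m),\\ \text{(E2)}\ b0b|r\to0ac|r,\quad & \text{(E5)}\ 000|1\to00b|m.\\ \text{(E3)}\ 0b0|r\to aca|r,&\end{array}\tag{5}$$

Each move $\mu:u\to v$, at each position, defines a two-level system with $\hat\tau^x_\mu=|v\rangle\langle u|+{\rm h.c.}$ and $\hat\tau^y_\mu=i|v\rangle\langle u|+{\rm h.c.}$ We monitor all the $\hat\tau^y_\mu$ and take $\hat H=-g\sum_\mu\hat\tau^x_\mu$ with $g>0$. Every term acts on at most eight adjacent spins, and the bulk has period two.

**Theorem 1.** *For every $L\ge7$ this chain has the following properties.*

*(i) At $\gamma=g$, $\hat H^{\rm eff}$ is a single Jordan block of size $2^L$.*

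*(ii) At $\gamma=g$, starting from the uniform superposition of all configurations,*
$$|S_z(t)|\propto t^{\,2(2^L-1)}\qquad(t\to\infty).\tag{6}$$

*(iii) As $\gamma\to g$ from either side,*
$$\tau\propto|\gamma-g|^{-1/2^L}.\tag{7}$$

*(iv) At $\gamma=g$, for each $0\le n<D$ the product state $|D-n\rangle$ evolves so that*
$$\Big\|\frac{n!}{(2igt)^n}|\Psi(t)\rangle-|D\rangle\Big\|\le\Big(1+\frac{n}{2gt}\Big)^n-1 .\tag{8}$$

For ten spins, Eq. (6) gives $\alpha=2046$, against $20$ for the Heisenberg chain. By Eq. (8), this one chain realizes every even exponent $0,2,\dots,2(D-1)$, each from exactly one basis state. The law $t^{2n}$ holds once $gt\gg n^2$.

*Maximal IFDS under single-spin monitoring.*—The chain above monitors multi-spin operators. The spin chains of Ref. [2] use only
$$\hat M_{\rm S}=1-\gamma\,dt\sum_{j\in\mathcal M}(1-\hat\sigma^y_j).\tag{9}$$
The maximum can also be reached with this measurement, and with the initial state and observable of Ref. [2]. Only the Hermitian Hamiltonian has to change.

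**Theorem 2.** *Let $L>160$. Let $\mathcal M$ contain all spins if $L$ is even, and all but the last if $L$ is odd. There is a Hermitian $\hat H$, independent of $\gamma$, for which statements (i)–(iii) hold under the measurement (9). It is a sum of $O(L)$ terms, each acting on at most 320 adjacent spins, with norms at most $Cg$ for a constant $C$ independent of $L$.*

We have not tried to minimize the range. The proof uses a circuit of depth two to turn $\sum_j\hat\sigma^y_j$ into an operator that contains every step of the list (3).

*Non-Hermitian effective descriptions.*—In both theorems there is an orthonormal basis in which
$$\hat H^{\rm eff}=-(g+\gamma)T-(g-\gamma)T^{\mathsf T},\tag{10}$$
where $T$ is real and
$$T_{kl}=0\ \ (k\le l),\qquad T_{k+1,k}\neq0\ \ (1\le k<D),\qquad T_{D1}\ne0 .\tag{11}$$
For Theorem 1, $T$ is the sum of all moves. Equation (11) is proved in Secs. I and II of the Supplemental Material (SM).

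Put $\kappa=\prod_kT_{k+1,k}$. The first two conditions give $T^{D-1}=\kappa|D\rangle\langle1|\neq0$ and $T^D=0$, so $T$ is one Jordan block. At $\gamma=g$, any observable then obeys
$$\langle\Psi(t)|\hat O|\Psi(t)\rangle=\Big[\frac{\kappa(2gt)^{D-1}}{(D-1)!}\Big]^2|\langle1|\Psi(0)\rangle|^2\langle D|\hat O|D\rangle+O(t^{2D-3}).\tag{12}$$
Away from $\gamma=g$, the third condition closes the Jordan chain into a loop of length $D$. This gives Eq. (7) (SM, Sec. IV).

Both exponents are extremal among all Hamiltonians on $L$ spins, local or not. A $D\times D$ matrix with real spectrum has a propagator of norm $O(t^{D-1})$, so $\alpha\le2(D-1)$. A perturbation of size $\epsilon$ changes its characteristic polynomial by $O(\epsilon)$, so it moves the eigenvalues by at most $O(|\epsilon|^{1/D})$.

These EPs do not rest on a symmetry. A matrix commuting with a single Jordan block is a polynomial in that block, and such a polynomial is unitary only if it is a scalar. For the same reason, no translation-invariant ring can reach order $2^L$.

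*Conclusion and discussion.*—Locality does not restrict the largest exponent of an IFDS. Finite-range chains under single-spin monitoring can have one EP that involves the entire Hilbert space.

The result concerns what is possible in principle. Since $d\ln\|\Psi\|^2/dt=2\gamma\langle\hat\Gamma\rangle/\|\Psi\|^2=O(\gamma L)$, no such system can display the exponent $\alpha$ before $t\sim\alpha/(\gamma L)$. The top exponent therefore requires long times, rare trajectories and very accurate tuning. The small-$n$ members of Eq. (8) set in much earlier. The smallest interaction range that permits order $2^L$ remains open.

---

# Supplemental Material

## I. Ordering of the configurations

We write $x<x'$ when $x$ precedes $x'$. Equation (2) splits $W_{j+1}$ into fifteen *pieces*. Dropping the index $j$ on the lists, they are
$$\underbrace{0^ja,\ Pa,\ Pb,\ Qb}_{P_{j+1}},\ \ \underbrace{Pc,\ Qc,\ Rc,\ 0^jc,\ P0,\ Q0,\ R0}_{Q_{j+1}},\ \ \underbrace{Qa,\ Ra,\ Rb,\ 0^jb}_{R_{j+1}}.\tag{S1}$$
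In particular, a nonzero word ending in $0$ or $c$ lies in $Q$. Appending $a$ to such a word gives a word of $R$, and appending $b$ gives a word of $P$.

**Lemma 1.**

*(a) If $x<x'$ are nonzero words of equal length, then $xw<x'w$ for every suffix $w$.*

*(b) Let $x,x'$ be nonzero words of equal length, each ending in $0$ or $c$. Let $z\ne z'$ have equal length. Then the order of $xzw$ and $x'z'w$ depends only on $z$ and $z'$.*

*Proof.* For each letter $s$, the pieces $Ps,Qs,Rs$ occur in this order in (S1). This gives (a).

For (b), if $z$ and $z'$ include the register and differ there, Eq. (3) decides the order. Otherwise, cut both words after the last letter where $z$ and $z'$ differ. Both $x$ and $x'$ lie in $Q$, and the list containing a word after one letter is appended depends only on its previous list and that letter. So the two cut words lie in different pieces of (S1), and these pieces are determined by $z$ and $z'$. Now apply (a). ∎

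**Lemma 2.** *Every move, in every configuration, goes forward in the list (3). A bulk move or one of (E1)–(E4), preceded only by zeros, joins neighbours in that list. Every pair of neighbours is joined by such a move or by a left-end move.*

*Proof.* For $j\ge3$, Eq. (2) gives the following first and last entries.

| list | first | last |
|---|---|---|
| $P_j$ | $0^{j-3}00a$ | $0^{j-3}b0b$ |
| $Q_j$ | $0^{j-3}0ac$ | $0^{j-3}0b0$ |
| $R_j$ | $0^{j-3}aca$ | $0^{j-3}00b$ |

There are twelve junctions between consecutive pieces inside $P_{j+1}$, $Q_{j+1}$ and $R_{j+1}$. By the table, they are exactly the twelve moves (4), preceded by $0^{j-3}$. The middle column of the next table identifies them.

Appending a letter maps each of $P,Q,R$ onto one piece, so neighbours within one of these lists stay neighbours within one list. By induction from $j=3$, the neighbours within $P_\ell$, $Q_\ell$ and $R_\ell$ are exactly the pairs joined by a left-end move, or by a bulk move preceded only by zeros. The remaining junctions of (3) are (E1)–(E4), preceded only by zeros.

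It remains to treat a move $u\to v$ preceded by a nonzero word $y$. For bulk moves, the remark after (S1) places $yu$ and $yv$ in the pieces shown in the last column.

| move | junction, if preceded by zeros | pieces of $yu\to yv$ |
|---|---|---|
| B1 | $0^ja\to Pa$ | $Qa\to Ra$ |
| B2 | $0^jc\to P0$ | $Qc\to R0$ |
| B3 | $Rs\to0^js$ | $Ps\to Qs$ |
| B4 | $Ra\to Rb$ | $Pa\to Rb$ |
| B5 | $Qs\to Rs$ | $Qs\to Rs$ |
| B6 | $Ps\to Qs$ | $Ps\to Qs$ |
| B7 | $Pa\to Pb$ | $Pa\to Rb$ |

Each entry goes forward in (S1), and Lemma 1(a) extends this to any suffix. For nonzero $y$, (E1) and (E3) lead from $Q_\ell$ to $R_\ell$, and (E2) leads from $P_\ell$ to $Q_\ell$. Finally, (E4) and (E5) always increase $r$. ∎

Let $T$ be the sum of $|v\rangle\langle u|$ over all moves and positions. Then $\hat H=-g(T+T^{\mathsf T})$ and $\hat\Gamma=i(T-T^{\mathsf T})$, which gives Eq. (10). The entries of $T$ are nonnegative and (E5) joins $|1\rangle$ to $|D\rangle$, so Lemma 2 gives Eq. (11).

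Comparing the letters that each move alters shows that two different moves never join the same pair of configurations. Hence all entries of $T$ are $0$ or $1$, and $\kappa=1$.

## II. EP of maximal order under single-spin monitoring

We first construct $\hat\Gamma$ in the basis of words and then rotate it into $\sum_{j\in\mathcal M}\hat\sigma_j^y$. We repeatedly use the fact that a real-analytic function on a connected manifold is either identically zero or nonzero almost everywhere.

### A. Cells and bridges

Divide the letters into *cells* of length 40. The last cell has between 40 and 79 letters and also contains the register. A *bridge* consists of the ten letters on each side of a boundary between cells.

Let $I$ be a bridge, or a cell other than the first. A *guarded step* in $I$ is a bulk move or one of (E1)–(E4), used in either direction, subject to two conditions:

- its window lies in $I$ and starts at the fifth letter of $I$ or later;
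- all letters of $I$ before the window are zero.

Words on $I$ that are connected by guarded steps form a *class*. By Lemma 2, each word admits at most one guarded step in each direction.

In the last cell, the class of $0\cdots0|1$ consists of words $0\cdots0a^k|1$. The class of $0\cdots0b|m$ consists of words $0\cdots0b^k|m$. We merge these two classes.

### B. The measured operator

For each cell $A$ we construct an imaginary antisymmetric matrix $\Gamma_A$ with the same spectrum as
$$\Sigma_A=\sum_{j\in A\cap\mathcal M}\hat\sigma^y_j .$$
The cell contains $2p$ monitored spins, with $p\le80$. The spectrum of $\Sigma_A$ is symmetric about zero. Each of the eigenvalues $0,\pm2$ occupies a fraction of it at least
$$4^{-p}\binom{2p}{p+1}\ge\frac1{4\sqrt p}>\frac1{36}.\tag{S2}$$

*First cell.* Let $\Gamma_A$ annihilate the zero word and carry the rest of the spectrum on the nonzero words. Conjugate it by a generic rotation of the nonzero words. All off-diagonal entries between nonzero words then differ from zero, because a signed permutation can bring a nonzero entry to any off-diagonal position.

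*Other cells.* Call a word *free* if it does not begin with $0000$ and has a letter $c$ among positions 11 to 26. Free words admit no guarded step. The words that are not free make up a fraction at most
$$4^{-4}+(3/4)^{16}<0.014<\tfrac1{36}.\tag{S3}$$

On each class $\{z_1,\dots,z_k\}$ with $k\ge2$, set
$$\langle z_\alpha|\Gamma_A|z_\beta\rangle=i\eta_k(\alpha-\beta).$$
This block has rank two, and we choose $\eta_k>0$ so that its nonzero eigenvalues are $\pm2$. On the other words that are not free, set $\Gamma_A=0$. By (S2) and (S3), $\Sigma_A$ has enough eigenvalues $0,\pm2$ for these choices.

Pair the free words by exchanging $0\leftrightarrow a$ and $b\leftrightarrow c$ at position 27. The unused part of the spectrum is symmetric and has even size, so it splits into pairs $\pm\lambda$. Assign one such pair to each pair of free words, through the block $\lambda\sigma^y$.

*Bridges.* On each class of each bridge choose a real rotation of determinant one. Let $U$ be the tensor product of the resulting bridge operators, and define
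$$\Gamma=\sum_AU\Gamma_AU^{\mathsf T}.\tag{S4}$$
The term $U\Gamma_AU^{\mathsf T}$ is imaginary and antisymmetric. It acts on the interval $J$ formed by $A$ and its adjacent bridges.

### C. Every matrix element has a local direction

**Lemma 3.** *Let $u,v$ be words on $J$ with $\langle v|U\Gamma_AU^{\mathsf T}|u\rangle\neq0$. Then the order of the configurations $yuw$ and $yvw$ is independent of the outside parts $y$ and $w$.*

*Proof.* One passes from $u$ to $v$ by guarded steps in the bridges, then one nonzero entry of $\Gamma_A$, then more guarded steps in the bridges. Three cases are immediate.

- If $A$ is the first cell, $y$ is empty and $u,v$ are nonzero. Lemma 1(a) applies.
- If the entry joins two free words, the bridges do not touch positions 11 to 27. So $u$ and $v$ share a letter $c$ and differ to its right. Lemma 1(b) applies.
- If the entry joins the two halves of the merged class, $u$ and $v$ have different registers. Equation (3) decides the order.

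In all other cases $u$ and $v$ are connected by a sequence of moves and inverse moves, each immediately preceded by four zeros in $J$. Call such a move *leading* if all letters of $J$ before its window are zero.

*Case 1: every move is leading.* Take $y$ to be zero. By Lemma 2 the sequence is a walk between neighbours of the list (3). After closed loops are removed, its moves are all forward or all inverse. By Lemma 2 again, they fix the order for every $y$ and $w$.

*Case 2: some move is not leading.* Among the non-leading moves choose one with the leftmost window, and let $f$ be the position just before that window. When this move is made, the letters $f-3,\dots,f$ are zero and some earlier letter of $J$ is nonzero.

After its initial zeros, the word therefore begins with exactly one of the following *fronts*, where $k\ge0$:
$$\begin{aligned}&b^k\hat u,&&\hat u\in\{ba,\ bc,\ b0s\ (s\ne b),\ b0bs\},\\ &c,\\ &a^k\hat v,&&\hat v\in\{a0,\ ab,\ acs\ (s\neq a),\ acas\}.\end{aligned}\tag{S5}$$
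No front contains three consecutive zeros. Hence the front ends at a position $h\le f-2$.

By inspection of (4), a leading bulk move, in either direction, involves no letter beyond the front. It replaces the front by another one with the same endpoint. Right-end moves cannot be leading, since $h\le\ell-5$. Non-leading moves alter only positions beyond $f$. So throughout the sequence the front ends at $h$ and the letter at $f$ is zero.

If $u$ and $v$ differ beyond $f$, Lemma 1(b) applies with the prefixes ending at $f$. If they agree beyond $f$, delete all non-leading moves. The leading moves still take $u$ to $v$, and Case 1 applies. ∎

Keep only the forward entries of $-iU\Gamma_AU^{\mathsf T}$ and call the result $T_A$. By Lemma 3 this is a well-defined real operator on $J$. The sum $T=\sum_AT_A$ satisfies
$$T_{kl}=0\ \ (k\le l),\qquad\Gamma=i(T-T^{\mathsf T}).\tag{S6}$$

### D. No link of the Jordan chain vanishes

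**Lemma 4.** *For almost every $U$, all the entries $\Gamma_{k+1,k}$ and $\Gamma_{D1}$ are nonzero.*

*Proof.* The entries are analytic on a product of special orthogonal groups. It therefore suffices to find one suitable $U$ for each entry. For $\Gamma_{D1}$, the choice $U=1$ works because of the merged class.

Let $x,x'$ be neighbours, joined by a move as in Lemma 2. Call a move *internal* if it lies in the first cell or is guarded in another cell. For an internal move, $U=1$ works again.

Otherwise the move is a bulk move, preceded only by zeros, near a cell boundary. Number the positions so that the later cell starts at $1$ and the bridge is $[-9,10]$. The window starts between $-2$ and $4$, so the move is guarded in the bridge.

If the first nonzero letter of $x'$ is $a$ or $c$, continue forward with (B1) or (B2). If it is $b$, go backward with (B3). Each such step has a window ending at the first nonzero letter, and shifts that letter one place to the left. These steps are guarded in the bridge, and we reach one whose window lies in $[-5,0]$. That step, between $z$ and $z'$ say, is internal to the earlier cell.

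Thus $x,x',z,z'$ agree outside the bridge and belong to one class on it. On this class choose a signed permutation of determinant one that sends $z,z'$ to $\pm x,\pm x'$. Choose the identity on all other classes. Then
$$\langle x'|\Gamma|x\rangle=\pm\langle z'|\textstyle\sum_A\Gamma_A|z\rangle\ne0.\qquad∎$$

Fix such a $U$. Together with (S6), Lemma 4 gives Eq. (11).

### E. Hamiltonian, initial state and observable

Choose unitaries $V_A$ with $V_A\Gamma_AV_A^\dagger=\Sigma_A$. Put $\mathcal U=(\bigotimes_AV_A)U^{\mathsf T}$, so that $\mathcal U\Gamma\mathcal U^\dagger=\sum_{j\in\mathcal M}\hat\sigma_j^y$. Define
$$\hat H=-g\sum_A\mathcal U\,(T_A+T_A^{\mathsf T})\,\mathcal U^\dagger .\tag{S7}$$
Each term is Hermitian and acts on at most three adjacent cells, hence on at most 320 spins. Its norm is bounded by a constant times $g$, since the size of $J$ and $\|\Gamma_A\|$ are bounded. In the basis $\mathcal U|k\rangle$, the operator $\hat H+i\gamma\sum_{j\in\mathcal M}\hat\sigma^y_j$ equals Eq. (10).

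It remains to make the coefficient in Eq. (12) nonzero. The words $|1\rangle$ and $|D\rangle$ vanish on every bridge, so $U$ fixes them. Their images under $\mathcal U$ are therefore products over cells. We may still multiply each $V_A$ on the left by any unitary that commutes with $\Sigma_A$, and these unitaries form a connected group. We check that neither factor in Eq. (12) vanishes identically on it.

- *Overlap.* The uniform superposition on a cell has a nonzero component in every eigenspace of $\Sigma_A$. So its overlap with the cell factor of $\mathcal U|1\rangle$ can be made nonzero.
- *Magnetization.* The last-cell word of $|D\rangle$ lies in a class with at least three words. The eigenvectors of that block with eigenvalues $\pm2$ are complex combinations of a constant and a linear vector. Hence the word has nonzero components with eigenvalues $0$ and $2$. The operator $\hat S_z$ connects these two eigenspaces of $\Sigma_A$, so we can make its matrix element between the components nonzero. Changing their relative phase then changes $\langle D|\mathcal U^\dagger\hat S_z\mathcal U|D\rangle$.

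Both factors are therefore nonzero for almost every choice of the $V_A$.

## III. Jordan chain and dynamical scaling

At $\gamma=g$, Eqs. (10) and (11) give
$$|\Psi(t)\rangle=\sum_{k=0}^{D-1}\frac{(2igt)^k}{k!}T^k|\Psi(0)\rangle,\qquad T^{D-1}=\kappa|D\rangle\langle1| .\tag{S8}$$
This proves statement (i) and Eq. (12) for both models.

In Theorem 1, the uniform superposition overlaps $|1\rangle$. The state $|D\rangle=0^{\ell-1}b|m$ has at most three up spins, so its magnetization is nonzero for $L\ge7$. In Theorem 2, the same two facts were shown in Sec. II E. This proves (ii).

For (iv), recall that the entries of $T$ in Theorem 1 are $0$ or $1$. A path of $n-k$ moves from $|D-n\rangle$ is determined by the $k$ later configurations that it omits. Hence
$$T^n|D-n\rangle=|D\rangle,\qquad\big\|T^{n-k}|D-n\rangle\big\|\le\binom nk .$$
Insert these into (S8) and use $n!/(n-k)!\le n^k$. The left side of Eq. (8) is then at most
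$$\sum_{k=1}^n\binom nk\Big(\frac n{2gt}\Big)^k=\Big(1+\frac n{2gt}\Big)^n-1 .$$

## IV. Perturbation theory and diverging timescale

Put $\epsilon=(g-\gamma)/(g+\gamma)$, $\delta=|\epsilon|^{1/D}$ and $S={\rm diag}(\delta,\delta^2,\dots,\delta^D)$. Conjugation by $S$ multiplies the entry $(k,l)$ by $\delta^{k-l}$. By Eq. (11),
$$S\,(T+\epsilon T^{\mathsf T})\,S^{-1}=\delta\,[\,F+O(\delta)\,],$$
where
$$F=\sum_{k<D}T_{k+1,k}|k+1\rangle\langle k|+{\rm sgn}(\epsilon)\,T_{D1}|1\rangle\langle D| .$$

The matrix $F$ is a weighted cyclic shift. Its eigenvalues are the $D$ distinct roots of $z^D={\rm sgn}(\epsilon)\,\kappa T_{D1}$. They are simple, so the eigenvalues of $\hat H^{\rm eff}$ are
$$E_k=-2g\,(\epsilon\kappa T_{D1})^{1/D}e^{2\pi ik/D}+O(|\epsilon|^{2/D}),\qquad k=1,\dots,D.\tag{S9}$$

Since $D\ge3$, one of the leading terms has positive imaginary part for either sign of $\epsilon$. Therefore $1/\tau=C_\pm|\gamma-g|^{1/D}\,[1+o(1)]$ with constants $C_\pm>0$, which is statement (iii). Unlike in the models of Ref. [2], the spectrum is complex on both sides of the critical point. This completes the proofs of Theorems 1 and 2.
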